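\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Symplectic rigidity of Bott manifolds]{Tamed almost complex structures and symplectic rigidity of Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D05; Secondary 14M25, 32Q60, 53D20, 57S12}
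\keywords{Bott manifold, symplectic toric manifold, cohomological rigidity, tamed almost complex structure}

\begin{abstract}
Pabiniak and Tolman asked whether a symplectic toric manifold is determined by its integral cohomology ring and its symplectic class. They proved this for rational forms on Bott manifolds having the rational cohomology ring of a product of projective lines.
We prove it, for every K\"ahler class, for two much larger families of Bott manifolds, defined by an arithmetic and by a geometric condition on the square roots of the vertical Pontryagin classes.
The two towers under comparison may differ at arbitrarily many stages, each depending on the earlier ones.
The proof produces one almost complex structure that is tamed by forms of both symplectic types.
The question for arbitrary Bott manifolds is not settled here.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

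A Bott manifold is the total space $M=M_n$ of a tower
\[M_n\to M_{n-1}\to\cdots\to M_0=\{\mathrm{pt}\},\qquad M_j=\PP(\OO\oplus L_j),\]
where $L_j$ is a holomorphic line bundle on $M_{j-1}$.
These smooth projective toric varieties were introduced by Grossberg--Karshon \cite{GK}, and they became the main test case for the cohomological rigidity problem of Masuda--Suh \cite{MS}.
After work of Ishida \cite{Ish} and Choi--Masuda--Murai \cite{CMM}, Choi--Hwang--Jang \cite{CHJ} proved that every isomorphism between the integral cohomology rings of two Bott manifolds comes from a diffeomorphism.
For general toric manifolds, Fu--Gong--Ivanov--Li \cite{FGIL} recently showed that cohomological rigidity fails.

The symplectic version of the problem is due to Pabiniak--Tolman \cite{PT} (see also \cite[Question 1.5]{CLMP}).
Let us call a Bott manifold $M$ \emph{symplectically rigid} if the following holds: for each Bott manifold $M'$ and all K\"ahler forms $\omega$ on $M$ and $\omega'$ on $M'$, every graded ring isomorphism $H^*(M;\Z)\to H^*(M';\Z)$ taking $[\omega]$ to $[\omega']$ is induced by a symplectomorphism $(M',\omega')\to(M,\omega)$.
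Nothing changes if $M'$ is allowed to be any smooth projective toric variety, because such a variety is a Bott manifold once it has the cohomology ring of one \cite[Corollary 3.5 and Theorem 5.5]{MP}.
McDuff \cite{McD2} treated symplectic toric manifolds with the cohomology ring of a product of projective spaces.
Pabiniak--Tolman \cite{PT} proved the rigidity statement when $H^*(M;\Q)\simeq H^*((\PP^1)^n;\Q)$ and $[\omega]$ is rational, by realizing piecewise-linear slides of moment polytopes as toric degenerations and applying a theorem of Harada--Kaveh \cite{HK}.
Cho--Lee--Masuda--Park \cite{CLMP} settled the case of monotone Bott manifolds.
Related results on the toric structures of a fixed symplectic manifold are found in \cite{BCT,Fan}.

For other rings and classes, a new difficulty appears.
In the smooth category one passes from $M$ to $M'$ by changing one line bundle at a time, but the class $[\omega]$ need not be K\"ahler on any of the intermediate towers (see Example \ref{ex:triangle}).
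We therefore change all stages at once, using non-integrable almost complex structures in place of algebraic families.

Our hypotheses are expressed as follows.
Let $H_j=H^2(M_j;\Z)\subseteq H=H^2(M;\Z)$ and $\alpha_j=c_1(L_j)$, and let $y_j$ be the first Chern class of the vertical tangent bundle of $M_j\to M_{j-1}$.
A \emph{twist} of the index $j$ is a class $\beta\in H$ with
\[\beta^2=y_j^2\quad\text{and}\quad \beta\equiv y_j \bmod 2H.\]
For instance, $\alpha_j$ is a twist of $j$.
A twist is \emph{basic} unless it equals $ty_k$ with $t\neq 0$, where either $t\in\Z$, or $y_k^2=0$ and $|t|>1/2$.
The classes $\alpha_j$ can always be made basic without changing the symplectic manifold (see Proposition \ref{p:reduction}).
Let $b(j)$ be the number of basic twists of $j$ up to sign.
If $\beta\neq\pm\beta'$ are basic twists of the same index, then
\begin{equation}\label{eq:exchange}
\beta+\beta'=p(y_k+\delta),\qquad \beta-\beta'=q(y_k-\delta)
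\end{equation}
for nonzero integers $p,q$, an index $k$, and a class $\delta\in H_{k-1}\otimes\Q$ with $\delta^2=y_k^2$ (see Lemma \ref{l:roots}).
We call $(k,\delta)$ an \emph{exchange pair}.
We say that $M$ is \emph{saturated} if every exchange pair satisfies one of the following conditions:
\begin{enumerate}
\item[(S1)] $b(k)\le 2$, and $\delta$ is a twist of $k$ that is basic or of the form $\pm y_l$;
\item[(S2)] $\delta=ry_l$ with $r\in\Q\setminus\{0\}$, $b(k)=b(l)=1$, and the basic twists $\gamma_k,\gamma_l$ of $k,l$ satisfy $\gamma_k=\pm r\gamma_l$.
\end{enumerate}

\begin{thm}[{see Section \ref{s:saturated}}]\label{t:1}
Every saturated Bott manifold is symplectically rigid.
\end{thm}

The manifolds of \cite{PT} have no exchange pairs at all (see Remark \ref{r:PT}), so Theorem \ref{t:1} contains the result of Pabiniak--Tolman and removes its rationality assumption.
At the other extreme, there are saturated towers of every height in which each stage from the third on can be changed, and each change is governed by the previous one (see Example \ref{ex:chain}).

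The second theorem imposes no integrality on $\delta$ and no bound on $b(k)$.
We say that $M$ is \emph{aligned} if all $\alpha_j$ are basic and the following holds:
\begin{enumerate}
\item[(A)] whenever \eqref{eq:exchange} holds for $\beta'=\alpha_j$ and a basic twist $\beta\ne\pm\alpha_j$ of $j$, the classes $m(\delta+\alpha_k)/2$ and $m(\delta-\alpha_k)/2$, with $m=\gcd(p,q)$, are represented by disjoint effective divisors on $M_{k-1}$, after replacing $\delta$ with $-\delta$ if necessary.
\end{enumerate}
The zero divisor is allowed here, and nothing is assumed about $M'$.

\begin{thm}[{see Section \ref{s:aligned}}]\label{t:2}
Every aligned Bott manifold is symplectically rigid.
\end{thm}

Neither family contains the other.
There are also Bott manifolds in neither family (see Remark \ref{r:limit}), so our results answer the question of Pabiniak--Tolman only in part.

Section 2 collects the facts on bundles over almost complex manifolds that we need.
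Section 3 applies them to Bott towers and brings cohomology isomorphisms into a normal form.
Theorems \ref{t:1} and \ref{t:2} are proved in Sections 4 and 5, respectively.

\section{Basic definitions on pseudo-holomorphic bundles}

Let $(B,J)$ be a closed almost complex manifold.
A real $2$-form $\Omega$ \emph{tames} $J$ if $\Omega(v,Jv)>0$ for all $v\ne0$.
Write $d^c\varphi=-d\varphi\circ J$, and let $\VV(B)$ be the space of closed real $2$-forms modulo $dd^cC^\infty(B)$.
An element of $\VV(B)$ is \emph{positive} if it has a taming representative.
The positive elements form a convex cone.

A \emph{$J$-bundle} is a complex vector bundle $E$ with a complex-linear operator $\db\colon\Gamma(E)\to\Omega^{0,1}(E)$ satisfying the Leibniz rule.
No integrability is required.
Sections killed by $\db$, subbundles preserved by $\db$, and maps with complex-linear differential are called \emph{holomorphic}.
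A Hermitian metric on $E$ determines a unique unitary connection with $(0,1)$-part $\db$.
For a $J$-line bundle $L$, the Chern forms of these connections make up exactly one class $[L]\in\VV(B)$.
If $B$ is simply connected, then a Hermitian line bundle with connection is determined by its curvature.
In this case $L\mapsto[L]$ identifies the group of $J$-line bundles with the group of elements of $\VV(B)$ having integral cohomology class.

Let $E$ be a $J$-bundle of rank two.
Its bundle $\PP(E)$ of lines has a natural almost complex structure: it is standard on the fibers, and it is the lift of $J$ on the horizontal spaces of any connection with $(0,1)$-part $\db$.
The projection is holomorphic, and $\OO(-1)$ is a holomorphic subbundle of $E$; we suppress pullbacks along projections.
The vertical tangent bundle is the $J$-line bundle $T=\OO(2)\otimes\det E$.
For a holomorphic line subbundle $S\subseteq E$, we call $N=S^{-1}\otimes E/S$ its \emph{normal bundle}.
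The $J$-line bundles
\begin{equation}\label{eq:AC}
A_S=\OO(1)\otimes E/S,\qquad C_S=\OO(1)\otimes S
\end{equation}
on $\PP(E)$ satisfy $2[A_S]=[T]+[N]$ and $2[C_S]=[T]-[N]$.
The map $\OO(-1)\to E/S$ is a holomorphic section of $A_S$ vanishing transversally along $\PP(S)$, and $C_S$ is holomorphically trivial on $\PP(S)$.

The next lemma extends this trivialization to a neighborhood at an arbitrarily small cost.
Its estimate is a form of inflation along a divisor; cf.\ \cite{McD1}.

\begin{lem}\label{l:flatten}
Let $s$ be a holomorphic section of a $J$-line bundle vanishing transversally along $Z$, and let $C$ be a $J$-line bundle that is holomorphically trivial on $Z$.
\begin{enumerate}
\item[(1)] Near $Z$ there is a nowhere vanishing smooth section $e$ of $C$ such that $\db e=0$ at all points of $Z$.
\item[(2)] For each positive $h\in\VV(B)$, there is a $J$-line bundle $C'$ with the same underlying bundle as $C$ such that $C'$ is holomorphically trivial near $Z$ and $h\pm([C']-[C])$ are positive.
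\end{enumerate}
\end{lem}

\begin{proof}
Fix Hermitian metrics, and let $\nabla$ be the unitary connection, so that $\nabla_{Jv}s=i\nabla_vs$.
Extend a holomorphic frame of $C|_Z$ to a smooth frame $e_0$ near $Z$.
The $(0,1)$-form $\db e_0/e_0$ vanishes on $TZ$, so at the points of $Z$ it equals $g\,\overline{\nabla s}$ for a smooth coefficient $g$.
Extending $g$ and putting $e=(1-g\bar s)e_0$, we get (1).

For (2), take a smooth function $\chi$ with $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$.
For small $\kappa>0$, set $\chi_\kappa=\chi(|s|^2/\kappa^2)$, and define $C'$ by the operator $\db-\chi_\kappa\db e/e$.
Then $e$ is a holomorphic frame of $C'$ near $Z$.
The Chern form changes by $d(\chi_\kappa\eta)$, where $\eta$ is a real $1$-form independent of $\kappa$ that vanishes at all points of $Z$.
In particular, $d\eta$ vanishes on $TZ=\ker(\nabla s)|_Z$.
On $\{|s|\le\kappa\}$ we therefore have
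\[|\eta|=O(\kappa),\qquad |d\chi_\kappa(v)|=O(|\nabla_vs|/\kappa),\qquad |d\eta(v,Jv)|=O\bigl(|v||\nabla_vs|+\kappa|v|^2\bigr),\]
and hence
\begin{equation}\label{eq:error}
|d(\chi_\kappa\eta)(v,Jv)|\le c\bigl(|v||\nabla_vs|+\kappa|v|^2\bigr)
\end{equation}
with $c$ independent of $\kappa$.
On the other hand, $d^c|s|^2=2\operatorname{Im}\langle\nabla s,s\rangle$.
Differentiating, we find for $\varphi_\kappa=\log(|s|^2+\kappa^2)$ that
\[dd^c\varphi_\kappa(v,Jv)=\frac{4\kappa^2|\nabla_vs|^2}{(|s|^2+\kappa^2)^2}+O(|v|^2)\]
uniformly in $\kappa$, the last term coming from the curvature.
Let $\Omega$ be a taming representative of $h$.
There are $\varepsilon,c'>0$, independent of $\kappa$, such that $(\Omega+\varepsilon dd^c\varphi_\kappa)(v,Jv)$ is at least $c'|v|^2$ everywhere, and at least $c'|v|^2+\varepsilon\kappa^{-2}|\nabla_vs|^2$ on $\{|s|\le\kappa\}$.
For small $\kappa$ and $v\neq0$, the latter exceeds the right side of \eqref{eq:error}.
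Thus both forms $\Omega+\varepsilon dd^c\varphi_\kappa\pm d(\chi_\kappa\eta)$ tame $J$.
\end{proof}

\begin{lem}\label{l:two}
Let $A,C$ be $J$-line bundles and $s$ a holomorphic section of $A$.
If $C$ is holomorphically trivial near $s^{-1}(0)$, then there is a $J$-bundle of rank two having two holomorphic line subbundles with normal bundles $A\otimes C$ and $A\otimes C^{-1}$.
\end{lem}

\begin{proof}
Choose a smooth section $e$ of $C$ that is holomorphic and nowhere zero near $s^{-1}(0)$.
Then $\theta=-\db e/s$ is a smooth $(0,1)$-form on $B$ with values in $\mathrm{Hom}(A,C)$.
Equip $E=A\oplus C$ with the operator $(u,w)\mapsto(\db u,\db w+\theta u)$.
The summand $C$ is a holomorphic subbundle with quotient $A$.
The section $(s,e)$ is holomorphic and nowhere zero, so it spans a subbundle with normal bundle $\det E=A\otimes C$.
\end{proof}

\section{Relation with Bott towers}

\subsection{Twist systems}

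Fix a Bott manifold $M$.
The two sections of $M_k\to M_{k-1}$ given by the summands have classes $D_k^\pm=(y_k\pm\alpha_k)/2$.
The ring $H^*(M_k;\Z)$ is free over $H^*(M_{k-1};\Z)$ with basis $1,D_k^+$, and $D_k^+D_k^-=0$.
Hence $y_1,\ldots,y_n$ form a basis of $H\otimes\Q$, and the coefficient of $y_k$ in an element of $H_k$ lies in $\frac12\Z$.
For $\beta\in H\otimes\Q$, let $\hgt(\beta)$ be the least $k\ge0$ with $\beta\in H_k\otimes\Q$.

\begin{lem}\label{l:roots}
Let $\beta,\beta'\in H\otimes\Q$ satisfy $\beta^2=\beta'^2$ and $\beta\ne\pm\beta'$, and set $k=\max\{\hgt(\beta),\hgt(\beta')\}$.
Then \eqref{eq:exchange} holds for some $p,q\in\Q\setminus\{0\}$ and some $\delta\in H_{k-1}\otimes\Q$ with $\delta^2=y_k^2$.
Moreover,
\begin{enumerate}
\item[(1)] if $\beta,\beta'\in H$ are congruent modulo $2H$, then $p,q\in\Z$, and $p(\delta-\alpha_k)/2$ and $q(\delta-\alpha_k)/2$ lie in $H$;
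\item[(2)] if $\hgt(\beta)>\hgt(\beta')$, then $\beta=py_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\beta+\beta'=py_k+u$ and $\beta-\beta'=qy_k+w$ with $u,w\in H_{k-1}\otimes\Q$.
Their product is zero, so $pw+qu=0$ and $pqy_k^2+uw=0$.
Since $(p,q)\ne(0,0)$ and both factors are nonzero, we get $pq\ne0$, and $\delta=u/p=-w/q$ is as required.
In case (1), the classes $p(y_k+\delta)/2$ and $q(y_k-\delta)/2$ lie in $H_k$.
Hence $p,q\in\Z$, and we may subtract $pD_k^+$ and $qD_k^-$ from them.
Finally, \eqref{eq:exchange} can be written as
\begin{equation}\label{eq:swap}
\beta=Py_k+Q\delta,\qquad\beta'=Qy_k+P\delta
\end{equation}
with $P=(p+q)/2$ and $Q=(p-q)/2$.
In case (2) we have $Q=0$.
\end{proof}

By (1) and (2), a basic twist of $j$ has height at most $\hgt(\alpha_j)$, so it lies in $H_{j-1}$.
Taking $\beta'=0$ in (2), we also see that a basic twist with square zero is either $0$ or of the form $\pm y_l/2$; the latter is not in $2H$.

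\begin{rem}\label{r:PT}
If $H^*(M;\Q)\simeq H^*((\PP^1)^n;\Q)$, then $H\otimes\Q$ is spanned by classes with square zero.
Each of these is a multiple of some $y_j$ by Lemma \ref{l:roots}, so all $y_j^2$ vanish.
The classes $0$ and $y_l/2\in H$ are pairwise incongruent modulo $2H$, whence $b(j)=1$ for all $j$.
\end{rem}

A \emph{twist system} is a sequence $\beta=(\beta_1,\ldots,\beta_n)$ in which $\beta_j\in H_{j-1}$ is a twist of $j$.
It is \emph{basic} if all $\beta_j$ are.
Using $\beta_j$ in place of $\alpha_j$, we obtain inductively a Bott tower $M_j(\beta)$ and an identification of its cohomology ring with that of $M_j$ preserving $y_1,\ldots,y_j$.
The toric variety $M(\beta)=M_n(\beta)$ is the quotient of $(\mathbb{C}^2\setminus\{0\})^n$ by $\mathrm{Hom}(H,\mathbb{C}^\times)$ acting with weights $(y_j\pm\beta_j)/2$.
The K\"ahler cone of $M_j(\beta)$ is
\begin{equation}\label{eq:cone}
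\KK_j(\beta)=\{c+\lambda y_j\mid\lambda>0,\ c\pm\lambda\beta_j\in\KK_{j-1}(\beta)\},\qquad\KK_0(\beta)=\{0\}.
\end{equation}
Indeed, necessity follows by restriction to a fiber and to the two sections, and sufficiency follows from \eqref{eq:coupling} below.
In particular, if $\sum_j\lambda_jy_j$ is K\"ahler, then so are its truncations, all $\lambda_j$ are positive, and
\begin{equation}\label{eq:ineq}
\beta_i=ty_k\quad\Longrightarrow\quad\lambda_k>|t|\lambda_i.
\end{equation}

\subsection{Adapted almost complex structures}

A \emph{marked manifold of level $j$} is a closed simply connected almost complex manifold $B$, together with an identification $H^2(B;\Z)=H_j$ and a linear map $\ell\colon H_j\otimes\R\to\VV(B)$ such that $\ell(c)$ has cohomology class $c$.
For $c\in H_j$, let $L_c$ denote the $J$-line bundle with $[L_c]=\ell(c)$.
Each $M_j(\beta)$ is marked by taking $\ell(c)$ to be the class of the closed $(1,1)$-forms representing $c$.

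A \emph{family} over a compact set $K\subseteq H_j\otimes\R$ consists of symplectic forms $\Omega_c$ with $[\Omega_c]=c$, depending smoothly on $c$ in a neighborhood of $K$.
Two families are \emph{isotopic} if they are joined by a smooth path of families.
By convexity, any two families taming the same almost complex structure are isotopic.

\begin{defi}
Let $\beta$ be a twist system and $K\subseteq\KK_j(\beta)$ a compact set.
A marked manifold $B$ of level $j$ is \emph{adapted to $(\beta,K)$} if
\begin{enumerate}
\item[(i)] $\ell(c)$ is positive for all $c\in K$, and
\item[(ii)] there is a diffeomorphism $f\colon B\to M_j(\beta)$ inducing the identity of $H_j$ such that the taming families over $K$ are isotopic to the pullbacks of the families of K\"ahler forms.
\end{enumerate}
\end{defi}

Taming families exist by (i) and a partition of unity.
By Moser's theorem, (ii) implies that $B$ with any taming form of class $c\in K$ is symplectomorphic to $M_j(\beta)$ with any K\"ahler form of class $c$, by a map inducing the identity of $H_j$.
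For $K$ as above, we set
\[K^-=\{c+x\beta_j\mid c+\lambda y_j\in K,\ |x|\le\lambda\}\subseteq\KK_{j-1}(\beta).\]
The following proposition combines the degeneration of an extension to a direct sum with the coupling form of a Hamiltonian fibration (see \cite{GLS}).

\begin{prop}\label{p:extend}
Let $K\subseteq\KK_j(\beta)$ be compact, and let $B$ be adapted to $(\beta,K^-)$.
Let $E$ be a $J$-bundle of rank two on $B$ with a holomorphic line subbundle $S$ whose normal bundle $N$ satisfies $c_1(N)=\pm\beta_j$.
Assume that $\ell(c)\pm\lambda[N]$ are positive for all $c+\lambda y_j\in K$.
Then $\PP(E)$, marked by $y_j=c_1(T)$ and $\ell(y_j)=[T]$, is adapted to $(\beta,K)$.
\end{prop}

The positivity assumption is automatic if $[N]=\pm\ell(\beta_j)$.

\begin{proof}
Changing the sign of $\beta_j$ does not change $M_j(\beta)$, so we may assume that $c_1(N)=\beta_j$.
All choices below are made smoothly in the parameter $c+\lambda y_j$.
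Take taming representatives $\Omega_\pm$ of $\ell(c)\pm\lambda[N]$, and put
\[\Omega_0=(\Omega_++\Omega_-)/2,\qquad\rho=(\Omega_+-\Omega_-)/2\lambda.\]
Then $\rho$ is the Chern form of a Hermitian metric on $N$.
Choose a smooth splitting $E=S\oplus E/S$, and write $\db=\db_0+\theta$, where $\db_0$ is the direct sum operator.
For $t>0$, the operator $\db_0+t\theta$ is conjugate to $\db$ by a rescaling of $S$.
These operators give almost complex structures $J_t$ on the fixed manifold $X=\PP(\OO\oplus N)$.
The metric on $N$ induces one on $T$, and its Chern forms $Y_t$ converge uniformly, as $t\to0$, to
\[Y=\sigma+u\rho.\]
Here $u\colon X\to[-1,1]$ is the height function, and $\sigma$ is a positive area form on the fibers, extended by zero on the horizontal spaces.
The form
\begin{equation}\label{eq:coupling}
\Omega_0+\lambda Y=\lambda\sigma+\frac{1+u}{2}\Omega_++\frac{1-u}{2}\Omega_-
\end{equation}
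tames $J_0$.
Hence, for small $t>0$, both $\Omega_0+\lambda Y$ and $\Omega_0+\lambda Y_t$ tame $J_t$ for all parameters near $K$.
Since $(X,J_t)\simeq\PP(E)$, the second form proves (i).

For (ii), we examine the first form.
The closed form $Y=\sigma+u\rho$ is defined for every Hermitian metric and unitary connection on $N$, with $\rho$ the Chern form.
Given any smooth path $\Omega_x$, $|x|\le\lambda$, of symplectic forms on $B$ with $[\Omega_x]=c+x\beta_j$, write $\Omega_x=\Omega_0+x\rho+d\eta_x$, and set
\[\Xi=\Omega_0+\lambda Y+d(\eta_{\lambda u})=\lambda\sigma+\lambda\,du\wedge(\partial_x\eta)_{\lambda u}+\Omega_{\lambda u}.\]
This form is closed, has class $c+\lambda y_j$, and satisfies $\Xi^j=j\lambda\,\sigma\wedge\Omega_{\lambda u}^{j-1}\ne0$.
By Hodge theory, $\eta_x$ can be chosen smoothly in all parameters.
Any two choices of metric, connection, and $\eta$ can be joined by a path.
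Thus the isotopy class of the family $\Xi$ does not change when the forms $\Omega_x$ are deformed through symplectic forms in their cohomology classes.

The family \eqref{eq:coupling} arises from the taming forms $\Omega_x=\Omega_0+x\rho$.
Since $B$ is adapted to $(\beta,K^-)$, these can be deformed, simultaneously for all parameters, to pullbacks of K\"ahler forms under $f\colon B\to M_{j-1}(\beta)$.
The map $f$ lifts to an isomorphism of smooth line bundles of class $\beta_j$, and so to a diffeomorphism $X\to M_j(\beta)$.
On $M_j(\beta)$, formula \eqref{eq:coupling} with K\"ahler forms $\Omega_\pm$ gives K\"ahler forms.
This proves (ii).
\end{proof}

\subsection{Reduction to basic twist systems}

The moves used in the next proposition are instances of the twisting operation of \cite{Ish,CHJ}.
For the manifolds of Remark \ref{r:PT} with rational classes, a reduction of this kind was carried out in \cite{PT}.

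\begin{prop}\label{p:reduction}
There is a basic twist system $\bar\alpha$ with the following property.
For each K\"ahler form $\omega$ on $M$, the class $[\omega]$ contains a K\"ahler form $\bar\omega$ on $M(\bar\alpha)$, and there is a symplectomorphism $(M(\bar\alpha),\bar\omega)\to(M,\omega)$ inducing the identity of $H$.
\end{prop}

\begin{proof}
Let $j$ be the least index such that $\alpha_j$ is not basic.
We may assume that $\alpha_j=ty_k$ with $t>0$.
If $t\in\Z$, put $p=q=t$.
Otherwise $t=q+\frac12$ for an integer $q\ge1$, and $y_k$ is an element of $2H$ with square zero.
Then the basic twist $\alpha_k$ is $0$, and we put $p=q+1$.
In both cases $\alpha_j=pD_k^++qD_k^-$.
Let $\alpha'$ be the twist system obtained by replacing $\alpha_j$ with $pD_k^+-qD_k^-$, which is $t\alpha_k$ in the first case and $y_k/2$ in the second.

The $j$-th stage of $M(\alpha')$ is the projectivization of $\OO(pD_k^+)\oplus\OO(qD_k^-)$.
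The two divisors are disjoint, so this bundle has a nowhere vanishing holomorphic section, with normal bundle of class $\alpha_j$.
At each other stage $i$, a summand has normal bundle of class $\alpha_i$.
Applying Proposition \ref{p:extend} stage by stage, we see that $M(\alpha')$ is adapted to $(\alpha,\{[\omega]\})$.
A closed taming $(1,1)$-form is K\"ahler, so the conclusion holds for $\alpha'$.
The move either lowers $\hgt(\alpha_j)$ or makes $\alpha_j$ basic.
Hence finitely many moves lead to a basic twist system.
\end{proof}

\begin{prop}\label{p:normal}
Let $M,M'$ be Bott manifolds defined by basic twists, and identify their cohomology rings by an isomorphism under which they have a common K\"ahler class.
Then there is a basic twist system $\beta$ for $M$ and a biholomorphism $M'\simeq M(\beta)$ inducing this identification.
\end{prop}

\begin{proof}
Let $y_j',\alpha_j'$ be the classes for $M'$.
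Each $y_j'$ is a multiple of some $y_k$.
This is \cite[Proposition 4.1]{CMM}, and we recall why it holds.
Suppose it is known for $y_1',\ldots,y_{j-1}'$, and let $W$ be their span.
Starting from $\alpha_j'$ and repeatedly replacing $ty_i'$ with $t\alpha_i'$, we find $\gamma\in W$ with $\gamma^2=y_j'^2$ that is not a nonzero multiple of any $y_i$.
Apply Lemma \ref{l:roots} to $y_j'$ and $\gamma$.
Part (2) excludes $\hgt(\gamma)>\hgt(y_j')$.
If both heights were $k$, then $y_k\in W$, and \eqref{eq:swap} would give $\delta\in W$ and then $y_j'\in W$, which is false.
So $\hgt(\gamma)<\hgt(y_j')$, and part (2) applies.

Relabel the stages of $M'$ so that $y_j'=t_jy_j$, and write the common K\"ahler class as $\sum\lambda_jy_j=\sum(\lambda_j/t_j)y_j'$.
Then $t_j>0$ and $t_j^{\pm1}\in\frac12\Z$, so $t_j\in\{\frac12,1,2\}$.
We claim that all $t_j$ equal $1$.
By symmetry, it suffices to exclude $t_k=\frac12$.

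Suppose that $t_k=\frac12$.
The classes $\alpha_k'$ and $y_k/2$ have the same square and are congruent modulo $2H$, and $\alpha_k'$ has no $y_k$-component.
Lemma \ref{l:roots} gives $\alpha_k'=ay_i$ with $i>k$ and $a\in\Z\setminus\{0\}$.
As $y_k/2\notin2H$, the integer $a$ is odd and $y_i\notin2H$.
Thus $t_i\ne\frac12$, and $t_i\ne1$ because $\alpha_k'$ is basic for $M'$.
Hence $\alpha_k'=(a/2)y_i'$, and \eqref{eq:ineq} for $M'$ yields $\lambda_i>2\lambda_k$.

The class $a\alpha_i$ also has the same square as $y_k/2$ and is congruent to it.
By Lemma \ref{l:roots}, its height is not less than $k$.
If its height were $l>k$, then $a\alpha_i\in\Z y_l$.
Since $a$ is odd, this would give $\alpha_i\in\Z y_l$, although $\alpha_i$ is basic.
So the height is $k$, and either $a\alpha_i=\pm y_k/2$, or \eqref{eq:swap} holds with $\delta=0$.
In both cases $\alpha_i=ty_k$ with $|t|\ge\frac12$.
Now \eqref{eq:ineq} for $M$ yields $2\lambda_k>\lambda_i$, a contradiction.

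Therefore $\beta_j=\alpha_j'$ is a basic twist of $j$ for $M$, and in particular $\beta_j\in H_{j-1}$.
The varieties $M'$ and $M(\beta)$ are quotients of $(\mathbb{C}^2\setminus\{0\})^n$ by the same torus action.
\end{proof}

The cohomology ring is generated by $H$.
By Propositions \ref{p:reduction} and \ref{p:normal}, the proof of symplectic rigidity therefore reduces to the following statement, in which $\alpha$ is the basic twist system of $M$ after reduction.
\begin{enumerate}
\item[(R)] For every basic twist system $\beta$ and all K\"ahler forms on $M(\alpha)$ and $M(\beta)$ in the same class, there is a symplectomorphism between them inducing the identity of $H$.
\end{enumerate}

\section{Case of saturated Bott manifolds}\label{s:saturated}

\begin{thm}\label{t:saturated}
Let $M$ be saturated, and let $\alpha,\beta$ be basic twist systems.
For all compact sets $K\subseteq\KK_n(\alpha)$ and $K'\subseteq\KK_n(\beta)$, there is a marked manifold adapted to both $(\alpha,K)$ and $(\beta,K')$.
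\end{thm}

Taking $K=K'$ to be one point and choosing a taming form in this class, we obtain (R), and hence Theorem \ref{t:1}.

\begin{proof}
We construct, by induction on $j$, sequences of marked manifolds $B_j^\nu=\PP(E_j^\nu)\to B_{j-1}^\nu$, indexed by large integers $\nu$ and marked as in Proposition \ref{p:extend}.
We usually omit $\nu$.
Fix classes $h_j\in\KK_j(\alpha)$.
A sequence $x^\nu\in\VV(B_j^\nu)$ is \emph{negligible} if, for each $\varepsilon>0$, the elements $\varepsilon\ell(h_j)\pm x^\nu$ are positive for all large $\nu$.
A sequence $L$ of $J$-line bundles with fixed first Chern class is \emph{almost standard} if $[L]-\ell(c_1(L))$ is negligible.
We require the following properties.
\begin{enumerate}
\item[(a)] For each compact $K\subseteq\KK_j(\alpha)$, the manifold $B_j^\nu$ is adapted to $(\alpha,K)$ for all large $\nu$; likewise for $\beta$.
\item[(b)] Let $\gamma$ be $\alpha_j$ or $\beta_j$, or any basic twist of $j$ if $b(j)\le2$. Then $E_j$ has a holomorphic line subbundle whose normal bundle is almost standard of class $\pm\gamma$.
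\item[(c)] If $b(j)=1$, then $E_j=\OO\oplus L_{\pm\alpha_j}$.
\item[(d)] If $b(j)\le2$ and $y_l$ is a twist of $j$ with $l<j$, then $E_j$ is the pullback of $E_l$.
\end{enumerate}
Under (a), negligible sequences form a vector space.
They stay negligible when pulled back from $B_{j-1}$ to $B_j$, because $h_j-th_{j-1}\in\KK_j(\alpha)$ for small $t>0$.

Assume that the stages below $j$ have been constructed.
We first note that (b) implies (a).
Given $K$, there is $\varepsilon>0$ such that the classes $c\pm\lambda\alpha_j-\varepsilon h_{j-1}$, for $c+\lambda y_j\in K$, lie in a compact subset of $\KK_{j-1}(\alpha)$.
If $N$ is the normal bundle given by (b) and $x=[N]-\ell(c_1(N))$, then
\[\ell(c)\pm\lambda[N]=\ell\bigl(c\pm\lambda c_1(N)-\varepsilon h_{j-1}\bigr)+\bigl(\varepsilon\ell(h_{j-1})\pm\lambda x\bigr).\]
For large $\nu$, both terms are positive throughout $K$, so Proposition \ref{p:extend} applies.
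The argument for $\beta$ is the same.

It remains to define $E_j$.
If the hypothesis of (d) holds, then $j$ and $l$ have the same twists, and we pull back $E_l$.
By (d) for smaller indices, the result does not depend on $l$, and (b) and (c) are inherited.
Suppose that this hypothesis fails.
If $b(j)=1$, or if $b(j)>2$ and $\beta_j=\pm\alpha_j$, we take $E_j=\OO\oplus L_{\alpha_j}$.
In the remaining case, (b) concerns exactly two basic twists $\gamma\neq\pm\gamma'$ up to sign.
Write
\[\gamma+\gamma'=p(y_k+\delta),\qquad\gamma-\gamma'=q(y_k-\delta),\qquad k<j.\]
By changing the signs of $\gamma$ and $\gamma'$, we may replace $\delta$ with $-\delta$, and afterward arrange that $p>0$.

We claim that there are a positive common divisor $m$ of $p$ and $q$, a $J$-bundle $W$ of rank two on $B_{k-1}$, a holomorphic map $g\colon B_k\to\PP(W)$ over $B_{k-1}$ with $[g^*T]=m\ell(y_k)$, and a holomorphic line subbundle $S\subseteq W$ whose normal bundle is almost standard of class $m\delta$.

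In case (S1), take $m=1$, $W=E_k$, and $g=\mathrm{id}$.
If $\delta$ is basic, then (b) provides $S$ for one choice of the sign of $\delta$.
If $\delta=y_l$, then $E_k$ is the pullback of $E_l$ by (d).
We take for $S$ the tautological subbundle on $B_l=\PP(E_l)$, whose normal bundle is $L_{y_l}$.

In case (S2), we may assume that $r=m'/m$ for coprime positive integers $m,m'$.
The class $(\delta-\alpha_k)/2$ is $r$ times one of the primitive classes $D_l^\pm$, so $m$ divides $p$ and $q$ by Lemma \ref{l:roots} (1).
Put $W=\OO\oplus L_{m\alpha_k}$.
By (c), the fiberwise $m$-th power map defines $g$, and $g^*T=L_{y_k}^{\otimes m}$.
Since $m\alpha_k=\pm m'\alpha_l$, the fiberwise $m'$-th power map on $B_l$ defines a holomorphic section of $\PP(W)$, that is, a subbundle $S$.
Its normal bundle is $L_{y_l}^{\otimes m'}=L_{m\delta}$.
This proves the claim.

Regard $g$ as a map on $B_{j-1}$.
By \eqref{eq:AC}, the bundles $A=g^*A_S$ and $g^*C_S$ are almost standard, of classes $m(y_k+\delta)/2$ and $m(y_k-\delta)/2$.
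For each large $\nu$, the space $\VV(\PP(W))$ contains a positive element, namely the sum of $[T]$ and a large multiple of $\ell(h_{k-1})$.
Let $h$ be a multiple of it so small that $\nu^{-1}\ell(h_{j-1})-g^*h$ is positive.
Apply Lemma \ref{l:flatten} (2) to $C_S$ and $h$, and let $C$ be the pullback of the resulting bundle under $g$.
The pullback of a taming form is nonnegative on complex lines, so $\nu^{-1}\ell(h_{j-1})\pm([C]-[g^*C_S])$ are positive.
Thus $C$ is almost standard.
It is also holomorphically trivial near the zero set of a holomorphic section of $A$.
We now define $E_j$ by applying Lemma \ref{l:two} to $A^{\otimes p/m}$ and $C^{\otimes q/m}$.
Its two subbundles have almost standard normal bundles of classes
\[\frac{p(y_k+\delta)+q(y_k-\delta)}{2}=\gamma\quad\text{and}\quad\frac{p(y_k+\delta)-q(y_k-\delta)}{2}=\gamma'.\]
This gives (b) and completes the induction.
\end{proof}

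In the examples below, we write $x_i=y_i/2$ when $\alpha_i=0$.

\begin{ex}\label{ex:chain}
Let $n\ge4$, $\alpha_1=\alpha_2=0$, $\alpha_3=x_1+3x_2$, and $\gamma_3=3x_1+x_2$.
For $j\ge4$, put
\[\alpha_j=2y_{j-1}+\gamma_{j-1},\qquad\gamma_j=y_{j-1}+2\gamma_{j-1}.\]
Then $y_j^2\neq0$ for $j\ge3$, and by \eqref{eq:swap} the basic twists of such $j$ are exactly $\pm\alpha_j$ and $\pm\gamma_j$.
The exchange pairs are $(2,\pm y_1)$ and $(k,\pm\gamma_k)$ for $3\le k<n$, and they satisfy (S1).
Hence any two of the resulting $2^{n-2}$ towers are symplectomorphic in every common K\"ahler class.
The manifold $M(\alpha)$ is not aligned, since no nonzero multiple of $(\gamma_3-\alpha_3)/2=x_1-x_2$ is effective.
\end{ex}

\begin{ex}\label{ex:triangle}
Let $n=6$, $\alpha_i=\beta_i=0$ for $i\le3$, and
\begin{align*}
(\alpha_4,\alpha_5,\alpha_6)&=(x_1+3x_2,\ x_2+3x_3,\ x_3+3x_1),\\
(\beta_4,\beta_5,\beta_6)&=(3x_1+x_2,\ 3x_2+x_3,\ 3x_3+x_1).
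\end{align*}
The exchange pairs are $(k,\pm y_l)$ with $l<k\le3$, so $M$ is saturated.
If $2<\lambda_i\le3$ for $i=1,2,3$, then by \eqref{eq:cone} the class $\sum_{i\le3}\lambda_iy_i+y_4+y_5+y_6$ is K\"ahler on $M(\alpha)$ and $M(\beta)$, but on none of the six towers that mix the two systems.
Theorem \ref{t:saturated} shows that $M(\alpha)$ and $M(\beta)$ are nevertheless symplectomorphic in this class.
\end{ex}

\section{Case of aligned Bott manifolds}\label{s:aligned}

For aligned manifolds we make only the subbundles for $\beta$ holomorphic.
The K\"ahler forms of $M$ remain taming because the almost complex structure changes very little.

\begin{thm}\label{t:aligned}
Let $M=M(\alpha)$ be aligned, and let $\beta$ be a basic twist system.
There are almost complex structures $J^\nu$ on $M$ converging uniformly to its complex structure, with markings extending the equality $H^2(M;\Z)=H$, such that for each compact $K\subseteq\KK_n(\beta)$, the manifold $(M,J^\nu)$ is adapted to $(\beta,K)$ for all large $\nu$.
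\end{thm}

A given K\"ahler form on $M$ tames $J^\nu$ for large $\nu$.
Hence Theorem \ref{t:aligned} implies (R), and with it Theorem \ref{t:2}.

\begin{proof}
We prove the assertion for $M_j$ by induction on $j$, together with the following addition.
For each $c\in H_j$, the $J^\nu$-line bundle $L_c^\nu$ is defined by a connection on the smooth bundle underlying the holomorphic line bundle $L_c$, and these connections converge uniformly to one defining $L_c$.

Assume this for $j-1$.
We shall find $a,b\in H_{j-1}$ with $a-b=\pm\alpha_j$, so that $M_j=\PP(E)$ for $E=L_a\oplus L_b$, and traceless $\mathrm{End}(E)$-valued $(0,1)$-forms $\theta^\nu$ converging uniformly to zero, with the following property.
The bundle $E^\nu$ obtained from $L_a^\nu\oplus L_b^\nu$ by adding $\theta^\nu$ to its operator has a holomorphic line subbundle with normal bundle $L^\nu_{\pm\beta_j}$.

This suffices.
Indeed, Proposition \ref{p:extend} shows that $\PP(E^\nu)$ is adapted to $(\beta,K)$ for large $\nu$.
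The connections on $E$ converge uniformly, and hence so do the almost complex structures on $\PP(E)$ and the connections induced on $\OO(-1)$ by orthogonal projection.
Since $\theta^\nu$ is traceless, we have $\det E^\nu=L^\nu_{a+b}$.
Therefore $\OO(1)=L^\nu_\xi$ for $\xi=(y_j-a-b)/2$, and $\xi$ generates $H_j$ together with $H_{j-1}$.

If $\beta_j=\pm\alpha_j$, take $a=\alpha_j$, $b=0$, and $\theta^\nu=0$.
Otherwise put
\[a=\frac{\beta_j+\alpha_j}{2}=\frac{p(y_k+\delta)}{2},\qquad b=\frac{\beta_j-\alpha_j}{2}=\frac{q(y_k-\delta)}{2}.\]
After changing the signs of $\alpha_j$ and $\beta_j$, we may assume that $p>0$ and that $m(\delta\pm\alpha_k)/2$ are the classes of disjoint effective divisors $G_\pm$ on $M_{k-1}$, where $m=\gcd(p,q)$.
The equations of $G_\pm$ span a line subbundle $S$ of $W=\OO(G_+)\oplus\OO(G_-)$ with normal bundle of class $m\delta$.
As $G_+-G_-$ has class $m\alpha_k$, the fiberwise $m$-th power map on $M_k$ gives a holomorphic map $g\colon M_{j-1}\to\PP(W)$, and
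\[L_a=g^*A_S^{\otimes p/m},\qquad L_b=g^*C_S^{\otimes q/m}.\]
Pull back the section of $A_S$ and the frame of $C_S$ given by Lemma \ref{l:flatten} (1), take powers, and cut off the latter.
We obtain a holomorphic section $s$ of $L_a$ and a smooth section $e$ of $L_b$ such that $e\ne0$ and $\db e=0$ at all points of $s^{-1}(0)$.

For $R>0$, the section $v_R=(Rs,e)$ of $E$ vanishes nowhere, and
\[\frac{|\db v_R|}{|v_R|}=\frac{|\db e|}{(R^2|s|^2+|e|^2)^{1/2}}.\]
This tends to zero uniformly as $R\to\infty$: near $s^{-1}(0)$ it is at most $|\db e|/|e|$, and outside any neighborhood of $s^{-1}(0)$ it is $O(1/R)$.
Let $\db^\nu$ be the operator of $L_a^\nu\oplus L_b^\nu$.
For fixed $R$, the induction hypothesis gives $\db^\nu v_R\to\db v_R$ uniformly.
Hence, if $R_\nu\to\infty$ slowly enough, then $v=v_{R_\nu}$ satisfies $|\db^\nu v|/|v|\to0$ uniformly.
Let $\Pi$ be the orthogonal projection onto $v^\perp$, and define
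\[\theta^\nu(w)=-\frac{\langle w,v\rangle}{|v|^2}\,\db^\nu v+\frac{\langle\db^\nu v,v\rangle}{|v|^2}\,\Pi w.\]
Then $\theta^\nu$ is traceless and converges uniformly to zero, and $(\db^\nu+\theta^\nu)v=0$.
So $v$ spans a holomorphic subbundle of $E^\nu$ with normal bundle $\det E^\nu=L^\nu_{\beta_j}$, as required.
\end{proof}

\begin{ex}
Let $n=5$, $\alpha_1=\alpha_2=0$, $\alpha_3=x_1+3x_2$, $\alpha_4=2\alpha_3$, and $\alpha_5=3y_4+2y_3$.
Up to sign, the other basic twists of $3,4,5$ are $3x_1+x_2$, $6x_1+2x_2$, and $y_4+6y_3$.
The exchange pairs are $(2,\pm y_1)$ and $(4,\pm2y_3)$.
Condition (A) holds for the first with divisors supported at two distinct points of $M_1$, and for the second with $4D_3^+$ and $4D_3^-$.
Thus $M$ is aligned.
It is not saturated, since $2y_3$ is not basic and $b(4)=2$.
\end{ex}

\begin{rem}\label{r:limit}
Both proofs need a holomorphic divisor whose class is a multiple of $y_k\pm\delta$, and on which the corresponding multiple of $y_k\mp\delta$ is trivial.
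We do not construct one in general.
For example, let $\alpha_1=0$, $\alpha_2=x_1$, and $\alpha_3=6y_2+x_1$.
Then $2y_2+3x_1$ is another basic twist of $3$, and the exchange pair $(2,y_1/4)$ satisfies none of (S1), (S2), and (A).
Our theorems say nothing about this tower.
\end{rem}

\end{document}
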